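\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{R}}
\newcommand{\cR}{\mathrm{cR}}
\newcommand{\gradR}[1]{\mathrm{R}_{\nabla^{#1}}}
\newcommand{\gradc}[1]{\mathrm{cR}_{\nabla^{#1}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\bfx}{\mathbf{x}}
\DeclareMathOperator{\Ann}{Ann}

\title[Partially symmetric ranks of monomials]{Partially symmetric ranks of monomials via repeated differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gesmundo, Oneto and Ventura proved that the Waring rank of a monomial equals the simultaneous rank of its $k$-th partial derivatives, and hence several of its partially symmetric ranks, when $k$ is at most the smallest exponent. We give a short, self-contained proof. The lower bound comes from applying the rank--nullity theorem to differentiation in one variable. It needs no commutative algebra and no prior knowledge of the Waring rank. The same argument determines the simultaneous rank for every $k$, and it applies to elementary symmetric polynomials and to all $1$-computable forms.
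\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor can be written as a sum of rank-one tensors, and one may ask the summands to keep all, some, or none of its symmetries. Comon's problem asks whether giving up symmetry can shorten the sum. In general it can; see \cite{Lov26} and the account in \cite[Section~2.3]{HJKKS26}. It remains of interest to find families for which it cannot. Gesmundo, Oneto and Ventura \cite{GOV19} studied the partially symmetric version of the problem by decomposing all derivatives of a given order at once. This note gives an elementary proof of their theorem on monomials.

\subsection{Formulation of the problem}
Throughout, $\Bbbk$ is algebraically closed of characteristic zero and $V$ is a $\Bbbk$-vector space with basis $x_0,\dots,x_n$. We identify forms of degree $d$ with symmetric tensors in $S^dV\subseteq V^{\otimes d}$, so that $\ell^d=\ell^{\otimes d}$. Angle brackets denote linear span, and $\nabla^kf$ is the set of partial derivatives of $f$ of order $k$.

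\begin{definition}
Let $f\in S^dV$, let $\ud=(d_1,\dots,d_m)$ be a composition of $d$, and let $0\le k<d$.
\begin{itemize}
\item The \textbf{partially symmetric rank} $\rk_\ud(f)$ is the least number of tensors $v_1^{d_1}\otimes\cdots\otimes v_m^{d_m}$, with $v_i\in V$, whose span contains $f$. For $m=1$ it is the \textbf{Waring rank} $\rk_d(f)$.
\item The \textbf{$k$-th gradient rank} $\gradR{k}(f)$ is the least $r$ such that $\nabla^kf\subseteq\langle\ell_1^{d-k},\dots,\ell_r^{d-k}\rangle$ for some $\ell_1,\dots,\ell_r\in V$. We omit $k$ when it equals $1$.
\end{itemize}
\end{definition}

When $d_m=d-k$, one has $\rk_d(f)\ge\rk_\ud(f)\ge\gradR{k}(f)$. The problem is to decide when equality holds. The main theorem of \cite{GOV19}, Theorem~3.8 there, says that it holds for $f=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ whenever $k\le\alpha_0=\min_i\alpha_i$.

\subsection{State of the art and contributions}
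For $\alpha_0\geq 1$, Carlini, Catalisano and Geramita \cite{CCG12} showed that this monomial has Waring rank $N=\prod_{i\ge1}(\alpha_i+1)$; another proof is in \cite{BBT13}. If $k<\alpha_0$, their theorem shows that a single $k$-th derivative already has rank $N$, as Carlini and Ventura observed for $k=1$ \cite[Section~3]{CV17}. The difficult case is $k=\alpha_0$. There, the proof in \cite{GOV19} uses apolarity, a colon ideal and Hilbert functions to reach the lower bound $N-1$. To exclude $N-1$, it bounds the Castelnuovo--Mumford regularity of the points, and hence the degrees of the generators of their ideal, and derives a contradiction with \cite{CCG12}.

We know of no other proof. Han, Ju, Kim, Kim and Sim \cite{HJKKS26} recently solved Comon's problem for elementary symmetric polynomials, and its cactus version for monomials. However, the cactus rank of a monomial is smaller than $N$ unless all exponents are equal.

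Our proof takes a span $L$ of $(d-k)$-th powers containing $\nabla^kf$ and applies $\partial/\partial x_0$ to it until nothing is left. Each of the $N$ monomials dividing $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ lies in one of the successive kernels, so $\dim L\ge N$. This is a dual form of the count in \cite{CCG12}, with one change in the top degree that makes it sharp for gradient ranks (Remark~\ref{rmk: comparison}). We obtain the following.

\begin{itemize}
\item \underline{Monomials.} Theorem~\ref{thm: main} is \cite[Theorem~3.8]{GOV19} in full. The proof quotes no result on ranks, treats $k<\alpha_0$ and $k=\alpha_0$ together, and yields the formula of \cite{CCG12} along the way. Proposition~\ref{prop: all k} then computes $\gradR{k}(f)$ for every $k$. In more than two variables, \cite{GOV19} covers the ranges $k\le\alpha_0$ and $k\ge d-\alpha_0$.
\item \underline{Elementary symmetric polynomials.} The same bound gives \cite[Theorem~3.16]{GOV19} (Theorem~\ref{thm: elementary}). Here, as in \cite{GOV19}, we use computations of Lee \cite{Lee16}. The results of \cite{HJKKS26} for this family are stronger.
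\item \underline{$1$-computable forms.} It is observed in \cite[Remark~3.9]{GOV19} that the method of that paper does not handle this class in general. Proposition~\ref{prop: computable} proves $\rk_d(f)=\gradR{}(f)$ for all of it.
\item \underline{Cactus ranks.} For completeness, Proposition~\ref{prop: cactus} gives the cactus counterpart for monomials in the same language. Its ideas come from \cite{RS11} and \cite{HJKKS26}.
\end{itemize}

We do not revisit the propositions of \cite{GOV19} on binary forms and cubics.

\subsection{Structure of the paper}
Section~\ref{sec: tools} contains the general inequalities and Section~\ref{sec: computations} applies them. The whole proof of the main theorem consists of Lemma~\ref{lem: chain}, Proposition~\ref{prop: bound} and the proof of Theorem~\ref{thm: main}.

\section{Ranks and spaces of derivatives}\label{sec: tools}

\subsection{Comparison of ranks}
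We start with the easy inequalities, which appear in \cite[Section~2.1]{GOV19}.

\begin{lemma}\label{lem: chain}
If $f\in S^dV$ and $d_m=d-k$, then $\rk_d(f)\ge\rk_\ud(f)\ge\gradR{k}(f)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\ell^d=\ell^{d_1}\otimes\cdots\otimes\ell^{d_m}$. For the second, each element of $\nabla^kf$ is, up to a nonzero scalar, a contraction of $f\in V^{\otimes d}$ in its first $k$ factors. Such a contraction sends $v_1^{d_1}\otimes\cdots\otimes v_m^{d_m}$ to a multiple of $v_m^{d-k}$.
\end{proof}

\subsection{A lower bound for gradient ranks}
Write $\partial=\partial/\partial x_0$. For $f\in S^dV$, let $D_j(f)=\langle\nabla^{d-j}f\rangle$ be the space of its derivatives of \emph{degree} $j$, with $D_j(f)=0$ for $j>d$. Set
\[
K_j(f)=\partial\bigl(D_{j+1}(f)\bigr)\cap\ker\partial\ \subseteq\ D_j(f).
\]

\begin{proposition}\label{prop: bound}
For every $f\in S^dV$ and $0\le k<d$,
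\[
\gradR{k}(f)\ \ge\ \sum_{j=0}^{d-k}\dim K_j(f).
\]
\end{proposition}

\begin{proof}
Put $e=d-k$ and suppose that $D_e(f)\subseteq L=\langle\ell_1^e,\dots,\ell_r^e\rangle$. The spaces $L_j=\partial^{\,e-j}L$ form a chain of surjections
\[
L=L_e\xrightarrow{\ \partial\ }L_{e-1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }L_0\xrightarrow{\ \partial\ }0 .
\]
We claim that $K_j(f)\subseteq L_j$. For $j=e$ this holds because $K_e(f)\subseteq D_e(f)$. For $j<e$, differentiating the hypothesis gives $D_{j+1}(f)\subseteq\langle\ell_1^{j+1},\dots,\ell_r^{j+1}\rangle$, and so
\[
K_j(f)\subseteq\partial\langle\ell_1^{j+1},\dots,\ell_r^{j+1}\rangle=\langle\ell_i^{\,j}:\partial\ell_i\ne0\rangle=L_j .
\]
Both equalities follow from $\partial(\ell^s)=s\,(\partial\ell)\,\ell^{s-1}$, where $\partial\ell$ is a scalar. By rank--nullity,
\[
r\ \ge\ \dim L=\sum_{j=0}^e\dim(L_j\cap\ker\partial)\ \ge\ \sum_{j=0}^e\dim K_j(f).\qedhere
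\]
\end{proof}

\begin{remark}\label{rmk: comparison}
For $k=0$ this is the bound behind \cite{CCG12}, stated for arbitrary forms in \cite[Theorem~7]{BT16} and \cite[Theorem~3.3]{CCCGW18}. Those proofs first discard the $\ell_i$ with $\partial\ell_i=0$, by taking a colon ideal, and then sum the first differences of a Hilbert function. For $j<e$, the number $\dim L_j$ is the value of that Hilbert function. Applied to $\nabla^kf$, as in \cite[Proposition~2.1]{CV17} and \cite{GOV19}, this procedure gives only the terms $j<e$ of our sum. Keeping \emph{all} the $\ell_i$ in the top space $L_e$ adds the term $\dim K_e(f)$. For a monomial with $k=\alpha_0$ this term is $1$, and it replaces the regularity argument of \cite{GOV19}.
\end{remark}

\section{Computations}\label{sec: computations}

\subsection{Monomials}
By a \emph{divisor} of a monomial we mean a monic monomial dividing it. If $f$ is a monomial, its divisors of degree $j$ form a basis of $D_j(f)$.

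\begin{theorem}[{\cite[Theorem~3.8]{GOV19}}]\label{thm: main}
Let $f=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ have degree $d$, and let $0\le k<d$ satisfy $k\le\alpha_0=\min_i\alpha_i$. For every composition $\ud=(d_1,\dots,d_m)$ of $d$ with $d_m=d-k$,
\[
\rk_d(f)=\rk_\ud(f)=\gradR{k}(f).
\]
If $\alpha_0\ge1$, the common value is $N=\prod_{i=1}^n(\alpha_i+1)$.
\end{theorem}

\begin{proof}
If $\alpha_0=0$, then $k=0$ and the three ranks agree by definition. Let $\alpha_0\ge1$. By Lemma~\ref{lem: chain}, it suffices to prove $\gradR{k}(f)\ge N\ge\rk_d(f)$.

Let $h$ be one of the $N$ divisors of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. Its degree $j$ is at most $d-\alpha_0\le d-k$. Since $x_0h$ divides $f$, we have $h=\partial(x_0h)\in K_j(f)$. Proposition~\ref{prop: bound} gives $\gradR{k}(f)\ge N$.

For the upper bound we verify the known identity \cite[Section~2]{BBT13}
\begin{equation}\label{eq: roots}
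\sum_{\zeta}\zeta_1\cdots\zeta_n\,(x_0+\zeta_1x_1+\cdots+\zeta_nx_n)^d=\frac{N\,d!}{\alpha_0!\cdots\alpha_n!}\,f,
\end{equation}
where $\zeta$ runs over the $N$ tuples with $\zeta_i^{\alpha_i+1}=1$ for all $i$. A monomial $\bfx^\beta$ survives the summation only if $\alpha_i+1$ divides $\beta_i+1$ for every $i\ge1$. Each $\beta_i-\alpha_i$ with $i\geq1$ is then a nonnegative multiple of $\alpha_i+1>\alpha_0$. These differences add up to $\alpha_0-\beta_0\le\alpha_0$, so they all vanish and $\beta=\alpha$. Each of the $N$ summands contributes $d!/(\alpha_0!\cdots\alpha_n!)$ to the coefficient of $\bfx^\alpha$.
\end{proof}

\begin{example}
Let $f=x_0x_1x_2$ and $k=1$, and let $L$ be a span of squares containing $x_0x_1$, $x_0x_2$ and $x_1x_2$. The kernel of $\partial$ contains $x_1x_2\in L$, then $x_1,x_2\in\partial L$, and finally $1\in\partial^2L$, because some square involves $x_0$. Hence $\dim L\ge1+2+1=4$.
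\end{example}

The same two steps determine the remaining gradient ranks.

\begin{proposition}\label{prop: all k}
Let $f=\bfx^\alpha$ have degree $d$, with $\alpha_0=\min_i\alpha_i\ge1$. For every $0\le k<d$, the rank $\gradR{k}(f)$ is the number of divisors of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of degree at most $d-k$. In particular, $\gradR{k}(f)=\rk_d(f)$ if and only if $k\le\alpha_0$.
\end{proposition}

\begin{proof}
Put $e=d-k$, and let $\Gamma\subseteq\mathbb N^n$ be the set of exponent vectors of these divisors. As above, Proposition~\ref{prop: bound} gives $\gradR{k}(f)\ge|\Gamma|$.

Let $\ell_\zeta=x_0+\zeta_1x_1+\cdots+\zeta_nx_n$. Differentiating \eqref{eq: roots} shows that the span of the $\ell_\zeta^e$ contains $\nabla^kf$. Expand $\ell_\zeta^e$ and lower the exponents of the $\zeta_i$ using $\zeta_i^{\alpha_i+1}=1$. This gives $\ell_\zeta^e=\sum_{\gamma\in\Gamma}\zeta^\gamma h_\gamma$, with forms $h_\gamma$ independent of $\zeta$. The span therefore has dimension at most $|\Gamma|$, and we may choose a basis of it among the $\ell_\zeta^e$.
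\end{proof}

\subsection{Elementary symmetric polynomials}
Let $e_{n,c}$ be the sum of the square-free monomials of degree $c$ in $n$ variables. We use two results of Lee \cite[Corollaries~3.3 and~2.2]{Lee16}. The first is the rank of a disjointness matrix, and the second comes from an explicit identity with rational coefficients:
\begin{align}
\dim D_j(e_{n,c})&=\binom{n}{\min\{j,c-j\}} &&\text{for }0\le j\le c\le n,\label{eq: Lee1}\\
\rk_{2s+1}(e_{n,2s+1})&\le\sum_{i=0}^s\binom ni &&\text{for }2s+1\le n.\label{eq: Lee2}
\end{align}

\begin{theorem}[{cf.\ \cite[Theorem~3.16]{GOV19}}]\label{thm: elementary}
Let $f=e_{n+1,d}$ with $2\le d\le n+1$. If $d=2s+1$, then
\[
\rk_d(f)=\rk_{(1,d-1)}(f)=\gradR{}(f)=\sum_{i=0}^s\binom{n+1}{i}.
\]
If $d=2s$, then
\[
\rk_d(f)\ge\gradR{}(f)\ge\sum_{i=0}^s\binom{n+1}{i}-\binom ns .
\]
\end{theorem}

\begin{proof}
The form $\partial f=e_{n,d-1}(x_1,\dots,x_n)$ does not involve $x_0$, so $K_j(f)=D_j(e_{n,d-1})$. By Proposition~\ref{prop: bound} and \eqref{eq: Lee1},
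\[
\gradR{}(f)\ge\sum_{j=0}^{d-1}\binom{n}{\min\{j,d-1-j\}}.
\]
By Pascal's rule, this sum is the stated number in both cases. Lemma~\ref{lem: chain} and \eqref{eq: Lee2} finish the proof.
\end{proof}

For even $d$, this bound exceeds the one in \cite{GOV19} by one. The exact value follows from \cite[Theorems~1.1 and~1.2]{HJKKS26}.

\subsection{$1$-computable forms}
The last two applications concern notions defined through ideals. Let $T=\Bbbk[y_0,\dots,y_n]$ act on forms by $y_i\circ f=\partial f/\partial x_i$, and let $\Ann(f)$ be the annihilator of $f$. The action pairs $T_j$ perfectly with $S^jV$. Following \cite[Definition~3.5]{CCCGW18}, a form $f\in S^dV$ is \emph{$1$-computable} if there is a subspace $U\subseteq T_1$ such that, for general $t\in U$,
\begin{equation}\label{eq: computable}
\rk_d(f)=\dim T/\bigl((\Ann(f):(U))+(t)\bigr).
\end{equation}

\begin{proposition}\label{prop: computable}
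If $f$ is $1$-computable of degree $d\ge2$, then $\rk_d(f)=\rk_{(1,d-1)}(f)=\gradR{}(f)$.
\end{proposition}

\begin{proof}
Let $M_j=\sum_{u\in U}u\circ D_{j+1}(f)$. Its orthogonal in $T_j$ is the degree $j$ part of $\bigcap_{u\in U}\Ann(u\circ f)=\Ann(f):(U)$. The orthogonal of $\ker t$ is $(t)$. Thus \eqref{eq: computable} reads
\[
\rk_d(f)=\sum_{j=0}^{d-1}\dim(M_j\cap\ker t).
\]
Suppose that $\nabla f\subseteq L=\langle\ell_1^{d-1},\dots,\ell_r^{d-1}\rangle$. Choose $t\in U$ general, so that also $t\circ\ell_i\ne0$ whenever $U\circ\ell_i\ne0$, and put $L_j=t^{d-1-j}\circ L$. Then $M_{d-1}\subseteq L$. For $j<d-1$ we have, as in Proposition~\ref{prop: bound},
\[
M_j\subseteq\langle\ell_i^{\,j}:U\circ\ell_i\ne0\rangle=L_j .
\]
Rank--nullity along the surjections $t:L_j\to L_{j-1}$ gives $r\ge\rk_d(f)$. Now apply Lemma~\ref{lem: chain}.
\end{proof}

\begin{example}
For $n\ge2$ and $2\le b\le a+1$, the form $x_0^a(x_1^b+\cdots+x_n^b)$ is $1$-computable of rank $(a+1)n$ by \cite[Proposition~4.4]{CCCGW18}. Its gradient rank is therefore $(a+1)n$. This is the example raised in \cite[Remark~3.9]{GOV19}.
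\end{example}

\subsection{Cactus ranks of monomials}
The cactus ranks $\cR_d$, $\cR_\ud$ and $\gradc{k}$ are defined by replacing finite sets of points of $\mathbb PV$, or of $(\mathbb PV)^m$, with zero-dimensional subschemes, and cardinality with degree. For $Z\subseteq\mathbb PV$ with saturated ideal $I_Z\subseteq T$, the span of the $j$-th powers becomes $L_j(Z)=(I_Z)_j^\perp\subseteq S^jV$. It has dimension at most $\deg Z$.

The operator $\theta$ below is the one used by Ranestad and Schreyer \cite{RS11}, and the count in steps of $\deg\theta$ is as in \cite[Section~4.2]{HJKKS26}.

\begin{proposition}\label{prop: cactus}
Let $n\geq1$, let $f=\bfx^\alpha$ have degree $d$, and let $0\le k<d$ satisfy $k\le\alpha_n=\max_i\alpha_i$. If $d_m=d-k$, then
\[
\cR_d(f)=\cR_\ud(f)=\gradc{k}(f)=\prod_{i=0}^{n-1}(\alpha_i+1).
\]
\end{proposition}

\begin{proof}
Call the product $C$. The ideal $(y_0^{\alpha_0+1},\dots,y_{n-1}^{\alpha_{n-1}+1})$ is saturated, annihilates $f$ and defines a scheme of degree $C$, so $C\ge\cR_d(f)$. The diagonal embedding gives $\cR_d(f)\ge\cR_\ud(f)$. If $f$ lies in the span of a finite subscheme of $(\mathbb PV)^m$ with image $Y$ in the last factor, then $f\in V^{\otimes k}\otimes L_{d-k}(Y)$. Contraction then gives $\cR_\ud(f)\ge\gradc{k}(f)$.

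Put $e=d-k$ and $\delta=\alpha_n+1$, and suppose that $D_e(f)\subseteq L_e(Z)$. Differentiating gives $D_j(f)\subseteq L_j(Z)$ for $j\le e$. A general $\theta\in\langle y_0^\delta,\dots,y_n^\delta\rangle$ vanishes at no point of $Z$, so multiplication by $\theta$ is injective on $T/I_Z$. Its transpose $\theta:L_j(Z)\to L_{j-\delta}(Z)$ is therefore surjective, and it kills $D_j(f)$. By rank--nullity, $\deg Z$ is at least the number of divisors of $f$ of degree $e,e-\delta,e-2\delta,\dots$. Since $e+\delta>d$, these are all the divisors of degree congruent to $e$ modulo $\delta$. There is exactly one for each choice of the exponents of $x_0,\dots,x_{n-1}$, so $\deg Z\ge C$.
\end{proof}

The case $k=1$ is \cite[Theorem~3.12]{GOV19} as announced in the introduction of that paper. The equality $\cR_d(f)=\cR_\ud(f)$ for arbitrary $\ud$, which we do not reprove, follows from \cite[Theorem~4.3]{HJKKS26}.

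\end{document}
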